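\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact phase boundary and inverse freezing of a spin-1 spin glass on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ghatak-Sherrington model on the static scale-free network with degree exponent $\lambda$ and mean degree $K$, in the thermodynamic limit and without any replica ansatz or truncation. From an associated lattice gas we construct a function $\Lambda$ of the temperature $T$ and the crystal field $D$, and we prove that the fully frustrated model is a spin glass whenever $\Lambda>1$. For $2<\lambda\le3$ this gives order at every $T$ and $D$, so the finite glass temperature reported earlier for this range does not survive the limit. For $\lambda=3+\eps$ with $\eps$ small, and for all $D$ outside a bounded interval, we also prove the converse: the system is paramagnetic exactly when $\Lambda\le1$. This boundary is reentrant. At a fixed large $D$, the glass appears on cooling at $T_g\simeq(K/2\eps)^{1/2}$ and melts again at $T_p\simeq\eps(D-1)/\ln(K/2\eps)$. Both transitions are continuous, and inverse freezing persists up to $D\simeq e^{-1}\sqrt{2K}\,\eps^{-3/2}$. An inverse transition with the same leading-order $T_p$ occurs for every fraction $\rho\ge1/2$ of ferromagnetic bonds.
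\end{abstract}

\maketitle

\section{Introduction}

On a scale-free (SF) network, whose degree distribution has a power-law tail with exponent $\lambda$, the critical behavior of a spin system is governed largely by the hubs \cite{DGM08}. For Ising spins, both the ferromagnetic (FM) \cite{DGM02,Leone02} and the spin-glass (SG) \cite{Kim05} transition temperatures diverge as $\lambda$ decreases to $3$.

What changes when a spin can also switch itself off? The Ghatak-Sherrington (GS) model \cite{GS} adds a state $S=0$, favored by a crystal field $D$. It is a standard model of inverse freezing, in which a glass returns to the paramagnetic (PM) phase on cooling \cite{Schupper04,Crisanti05}. Kim \cite{Kim14} placed it on the static SF network and solved truncated replica-symmetric equations, mainly for $N=100$ vertices. He concluded that the glass temperature $T_g$ is finite even for $2<\lambda<3$, and that an arbitrarily small $D>0$ produces an inverse transition, of first order, at a lower temperature $T_p$.

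Two other studies are close to ours. Erichsen and Theumann \cite{Erichsen11} solved the replica-symmetric equations on Erd\H{o}s-R\'enyi graphs numerically and found both continuous and first-order reentrance. De Martino \textit{et al.} \cite{DeMartino12} used the cavity method and simulations to show that degree heterogeneity can produce inverse melting in the spin-1 ferromagnet. Mathematical work has treated the fully connected GS model \cite{Panchenko05,Auffinger21,Albanese25} and the high-temperature region of the diluted Ising SG \cite{Guerra04}. We know of no earlier proof concerning the phase boundary of the GS model on SF networks.

In this work we locate that boundary rigorously. We first prove, for every $\lambda>2$, that the Kesten-Stigum instability \cite{KS} of the PM solution forces a nonzero overlap. This disproves the finiteness of $T_g$ for $2<\lambda\le3$, and also the claim that small fields suffice for inverse freezing. We then prove that, for $\lambda$ slightly above $3$ and $D$ outside a bounded interval, this instability is the exact end of the PM phase. This is not automatic for spin 1, where a first-order transition can preempt the instability. The resulting phase diagram shows inverse freezing over a range of fields that diverges as $\lambda\to3^+$.

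\section{Model}

We define the model and its PM solution, and then derive conditions for the instability and the stability of this solution. The phase diagrams follow in Sec.~\ref{sec:results}.

\subsection{Static SF networks and their local limit}

In the static model \cite{Goh01,Kim05}, vertex $i\in\{1,\dots,N\}$ carries $p_i=i^{-\mu}/\sum_jj^{-\mu}$, where $\mu=1/(\lambda-1)$ and $\lambda>2$. Each pair is joined independently with probability $1-\exp(-NKp_ip_j)$. We call the graph $G$, and we call $w_i=NKp_i$ the weight of $i$. All weights are at least $w_0=K(1-\mu)$.

As $N\to\infty$, the number of edges divided by $N$ tends to $K/2$, and $G$ with its weights converges locally in probability to the following random tree \cite{BJR07,Hofstad24}. Each vertex $v$ has an independent weight $W_v$ and a Poisson number of children with mean $W_v$. The weight of the root has tail $(w_0/w)^{\lambda-1}$. Every other weight has the law
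\begin{equation}
\Prb(W>w)=(w_0/w)^{\lambda-2},\qquad w\ge w_0 .
\end{equation}
Thus $\E W=K(\lambda-2)^2/[(\lambda-1)(\lambda-3)]$ for $\lambda>3$, and $\E W=\infty$ otherwise. A tree variable without a subscript refers to a typical non-root vertex.

We often use the Mecke formula \cite{LastPenrose}. It says that the expectation of a sum over the children of $v$ is obtained by inserting one extra child, with an independent subtree, and multiplying by $W_v$. For a sum over ordered pairs of children, one inserts two and multiplies by $W_v^2$.

\subsection{Spin-1 spin glass on the network}

The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{(i,j)\in G}J_{ij}S_iS_j+D\sum_iS_i^2,\qquad S_i=0,\pm1 .
\end{equation}
The couplings are independent, equal to $+1$ with probability $\rho\in[1/2,1]$ and to $-1$ otherwise. We write $\beta=1/T$, $Z$ for the partition function, and $\langle\cdot\rangle$ for the thermal average. As in Refs.~\cite{Kim05,Kim14}, the overlap of two replicas $S,S'$ is weighted by $p_i$:
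\begin{equation}
R=\sum_ip_iS_iS_i',\qquad Q_N=\E\langle R^2\rangle=\sum_{i,j}p_ip_j\,\E\langle S_iS_j\rangle^2 .
\end{equation}
The system is \emph{paramagnetic} if $Q_N\to0$, and \emph{ordered} if $\liminf Q_N>0$.

For $\rho=1/2$, gauge symmetry gives $\E\langle S_iS_j\rangle=0$ for $i\ne j$, so an ordered phase has no magnetization and is a SG. For $\rho=1$ we have $0\le\langle S_iS_j\rangle\le1$, so an ordered phase is FM. Ginibre's inequality \cite{Ginibre} bounds $|\langle S_iS_j\rangle|$ by its value for $J\equiv1$. Hence
\begin{equation}\label{ginibre}
Q_N(\rho)\le Q_N(1).
\end{equation}

\subsection{Paramagnetic solution}

Put $n_i=S_i^2$ and
\begin{gather}
c=\cosh\beta,\quad t=\tanh\beta,\quad \ell=\ln c,\quad b=1-1/c,\quad z=2e^{-\beta D},\nonumber\\
A=-\ln(zc)=\beta(D-1)-\ln(1+e^{-2\beta}).
\end{gather}
We have $b\le\ell$ and $b\le t^2\le2b$. Since
\begin{equation}\label{edge}
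e^{\beta J_{ij}S_iS_j}=c^{n_in_j}(1+tJ_{ij}S_iS_j),
\end{equation}
averaging over unbiased signs leaves an attractive lattice gas with weights $\prod_iz^{n_i}\prod_{(i,j)}c^{n_in_j}$. Let $\pi$ be this lattice gas on the limiting tree, defined as the increasing limit with free boundary conditions. It is a tree-indexed Markov chain, and $\pi(n_v)\ge z/(1+z)$.

Define the increasing functions
\begin{equation}
a(y)=\frac1{1+e^{A-y}},\qquad x(y)=a(y-\ell),\qquad g(y)=\ln[1+(c-1)x(y)]=-\ln[1-b\,a(y)].
\end{equation}
They satisfy
\begin{equation}\label{elem}
ba\le g\le\ell,\qquad a'=a(1-a)\le a(1-x),\qquad g'=a-x=ba(1-x).
\end{equation}
The cavity fields of $\pi$ form the smallest solution of
\begin{equation}
h_v=g(H_v),\qquad H_v=\sum_jh_j,
\end{equation}
where $j$ runs over the children of $v$. Then $x_v=x(H_v)$ is the probability that $v$ is occupied in its own subtree, and $a_v=a(H_v)$ is the probability that it is occupied given that its parent is. Let $\pi(\gamma)$ be the probability that a path $\gamma$ is fully occupied. For a descending path $\gamma=(v_0,\dots,v_k)$, it equals $\pi(n_{v_0})a_{v_1}\cdots a_{v_k}$.

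To measure the growth of $\sum_\gamma\pi(\gamma)^2$, set $\phi_0=1$ and
\begin{equation}\label{phi}
\phi_{n+1}(y)=\E\big[W\,a(H+y)^2\,\phi_n\big(g(H+y)\big)\big],\qquad 0\le y\le\ell .
\end{equation}
If $Y_j\ge0$ is a function of the subtree of $j$, the Mecke formula gives
\begin{equation}\label{dual}
\E\Big[\phi_n(h_v)\,a_v^2\sum_jY_j\Big]=\E[\phi_{n+1}(h)\,Y].
\end{equation}
The function $\ln a+g$ has derivative $1-x\le1$. By induction,
\begin{equation}\label{lip}
\phi_n(y)\le\phi_n(y')\le e^{2(y'-y)}\phi_n(y)\qquad(y\le y').
\end{equation}
It follows that $\phi_n(0)$ is supermultiplicative in $n$ and $\phi_n(\ell)$ is submultiplicative. Therefore $B=\sup_n\phi_n(0)^{1/n}$ satisfies
\begin{equation}\label{B}
\phi_n(0)\le B^n\le\phi_n(\ell)\le c^2\phi_n(0),\qquad a(0)^2\,\E W\le B\le\E W .
\end{equation}
The Kesten-Stigum parameter of the model is
\begin{equation}
\Lambda(T,D)=B\tanh^2\beta .
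\end{equation}
It is lower semicontinuous in $(T,D)$, by Fatou's lemma and the fact that $H$ is an increasing limit of continuous functions of $(T,D)$.

\subsection{Instability of the paramagnetic solution}

\begin{proposition}\label{P1}
Let $\lambda>2$, $K>0$, $T>0$, $D\in\mathbb R$ and $1/2\le\rho<1$. If $2(1-\rho)\Lambda>1$, the system is ordered.
\end{proposition}

A vanishing overlap would force the spin correlations along paths to be at least those of the PM solution. We show that no spin configuration can have such large correlations. Comparisons of local statistics with spectral bounds were used for planted inference problems in Refs.~\cite{BMR21,LMR21}. The first lemma is a weighted form of the trace method for random signings \cite{Bordenave20,MOP20}. Paths are oriented and self-avoiding, and $J_\gamma$ and $\omega(\gamma)$ denote products over the edges of $\gamma$.

\begin{lemma}\label{L1}
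Fix $k\ge1$, $\Theta\ge1$, $\kappa\ge1$ and $c_0>0$. Let $\Gamma$ have at most $N$ vertices and no cycle of length at most $c_0\ln N$. Let edge weights $\omega_e\in[0,1]$ satisfy
\begin{equation}\label{growth}
\sum_{\gamma\ \mathrm{from}\ v,\ |\gamma|=l}\omega(\gamma)^2\le\Theta\kappa^l\qquad\text{for all $v$ and all $l\le k$}.
\end{equation}
For independent unbiased signs $J_e$, let $P_{vv'}$ be the sum of $J_\gamma\omega(\gamma)$ over the paths of length $k$ from $v$ to $v'$. Then, for large $N$,
\[
\E\|P\|\le4(k+1)^2\Theta^{3/2}\kappa^{k/2}.
\]
\end{lemma}

\begin{proof}
Take $m=\lceil\ln N\rceil$. Then $\E\,\mathrm{Tr}P^{2m}$ is the total weight of the closed walks that consist of $2m$ paths of length $k$ and use every edge an even number of times. Erasing all backtracks from such a walk leaves a reduced walk $\chi$, which also uses every edge an even number of times.

Fix $\chi$ and lift the walk to the universal covering tree, where $\chi$ becomes the geodesic between its endpoints. Each of the $2m$ paths moves first toward this geodesic, then along it, and then away from it; any of these phases may be empty. There are at most $2(k+1)^2$ choices per path for the lengths of the phases and the direction along the geodesic. Given these choices, the walk is determined by its outward phases.

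An edge off the geodesic is crossed equally often in both directions, and every edge of the geodesic is crossed at least once. The weight of the walk is therefore at most $\omega(\chi)$ times the product of $\omega_e^2$ over the outward steps. There are at most $km-|\chi|/2$ such steps. Summing over the outward phases with Eq.~(\ref{growth}) gives
\begin{equation}\label{trace}
\E\,\mathrm{Tr}P^{2m}\le[2(k+1)^2\Theta]^{2m}\sum_\chi\kappa^{km-|\chi|/2}\,\omega(\chi).
\end{equation}

Cut $\chi$ into a bounded number of pieces of length at most $(c_0\ln N)/2$. Since there are no short cycles, each piece is a path, and two pieces meet in at most one subpath. So $\chi$ splits into a bounded number of stretches, each of which either uses only new edges or copies part of an earlier piece. The lengths of the stretches and the positions of the copies can be chosen in $(\ln N)^{O(1)}$ ways.

Every edge of $\chi$ is repeated. Hence the new stretches have total length at most $|\chi|/2\le km$, and $\omega(\chi)$ is at most the product of $\omega_e^2$ over them. By Eq.~(\ref{growth}), summing over a new stretch of length $l$ costs at most $\Theta^{1+l/k}\kappa^l$. The sum in Eq.~(\ref{trace}) is thus at most $N(\ln N)^{O(1)}\Theta^m\kappa^{km}$. Taking the $2m$-th root and using $N^{1/2m}\le\sqrt e$ completes the proof.
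\end{proof}

For a tree $\mathcal T\subset G$, consider the law of the spins of $\mathcal T$ in the Gibbs measure from which the edges of $\mathcal T$ have been deleted. Let $\mathrm{err}(\mathcal T)$ be the total variation distance between this law and the law obtained from it by randomizing all signs independently.

\begin{lemma}\label{L2}
Fix $N_0$, and sum over the trees $\mathcal T\subset G$ that have at most $N_0$ vertices, all of weight at most $N_0$. Then $\E\sum_{\mathcal T}\mathrm{err}(\mathcal T)=O(NQ_N^{1/4})$.
\end{lemma}

\begin{proof}
A given tree on $i_1,\dots,i_q$ is present with probability $O(N^{1-q})$, which is $O(Np_{i_1}\cdots p_{i_q})$. After its edges are deleted, the graph is distributed as $G$ conditioned on their absence, an event of probability $1-o(1)$. Moreover, $\mathrm{err}$ is bounded by a finite sum of absolute moments $|\langle\prod_lS_{i_l}^{d_l}\rangle|$, with $d_l\in\{0,1,2\}$ and some $d_l=1$. For each such moment,
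\[
\sum_{i_1,\dots,i_q}p_{i_1}\cdots p_{i_q}\,\E\Big\langle\prod_lS_{i_l}^{d_l}\Big\rangle^2
=\E\Big\langle\prod_l\sum_ip_i(S_iS_i')^{d_l}\Big\rangle\le\E\langle|R|\rangle\le Q_N^{1/2}.
\]
The Cauchy-Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
\emph{Step 1: weights on the tree.} Generate the couplings by marking each edge as \emph{fair} with probability $r=2(1-\rho)$. Fair edges get unbiased signs, and the others get $+1$. Call a path \emph{admissible} if its edges are fair and its vertices have weight at most $\bar w$.

Insert the indicator of $W\le\bar w$ in Eq.~(\ref{phi}), leaving $H$ unchanged. The resulting growth rate $\bar B$ is finite, obeys the first chain of inequalities in Eq.~(\ref{B}), and increases to $B$ as $\bar w\to\infty$. Fix $\bar w$ so that $\kappa=rt^2\bar B>1$. In this proof, constants $C$ do not depend on $k$ or $l$. By Eq.~(\ref{dual}), the admissible descending paths with $l$ vertices that start at a non-root vertex satisfy
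\begin{equation}\label{desc}
C^{-1}\kappa^l\le\E\sum_\gamma\prod_{v\in\gamma}(ta_v)^2\le C\kappa^l .
\end{equation}
Put $s(\gamma)=t^{|\gamma|}\pi(\gamma)$ and $\sigma_k=\E\sum_\gamma s(\gamma)^2$, where the sum is over admissible paths of length $k$ from the root. Then $\sigma_k\ge\kappa^k/C$. Define
\begin{equation}\label{omega}
\omega_{ij}=\frac{t\,\pi(n_in_j)}{\sqrt{\pi(n_i)\pi(n_j)}}\le1 .
\end{equation}
By the Markov property, $\omega(\gamma)=s(\gamma)/\sqrt{\pi(n_{v_0})\pi(n_{v_k})}$, so $s(\gamma)\le\omega(\gamma)\le Cs(\gamma)$.

\emph{Step 2: discarding regions of fast growth.} Let $Y_l(v)$ be the sum of $\omega(\gamma')^2$ over the admissible paths $\gamma'$ of length $l$ from $v$. Take $\gamma=(v_0,\dots,v_k)$ from the root, and let $\gamma'$ start at $v_i$. At most two such $\gamma'$ stay inside $\gamma$. Any other leaves $\gamma$ at one of its $k+1$ vertices and then descends, and $\omega(\gamma')^2$ is at most $C\prod(ta_v)^2$ over the part outside $\gamma$.

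Apply the Mecke formula at the vertex where $\gamma'$ leaves. This gives a factor of at most $\bar w$ and an independent subtree, to which Eq.~(\ref{desc}) applies. Attaching that subtree multiplies $\pi(\gamma)$ by at most $c$. Hence
\[
\E\sum_\gamma s(\gamma)^2\,Y_l(v_i)\le C(k+1)\,\sigma_k\kappa^l .
\]
Call $\gamma$ \emph{good} if $Y_l(v_i)\le k^4\kappa^l$ for all $i,l\le k$. By Markov's inequality, the paths that are not good contribute at most $C(k+1)^3k^{-4}\sigma_k$ to $\sigma_k$. So, for large $k$,
\begin{equation}\label{signal}
\E\sum_{\gamma\ \mathrm{good}}\omega(\gamma)s(\gamma)\ge\sigma_k/2\ge\kappa^k/C .
\end{equation}

\emph{Step 3: the finite network.} Fix $k$ and two further integers $d$ and $N_0$. In $G$, define $\omega_e$ by Eq.~(\ref{omega}) using the free lattice gas on the $d$-neighborhood of $e$, and define $Y_l$ with these weights. Retain a vertex $v$ if the following conditions hold:
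\begin{enumerate}
\item[(a)] $w_v\le\bar w$, and $Y_l(v)\le2k^4\kappa^l$ for all $l\le k$;
\item[(b)] the ball $\mathcal T_v$ of radius $d+k+1$ is a tree with at most $N_0$ vertices, all of weight at most $N_0$;
\item[(c)] $v$ lies on no cycle of length at most $c_0\ln N$ formed by vertices of weight at most $\bar w$.
\end{enumerate}
The expected number of cycles of length $l$ on such vertices is at most $(\bar w^2/K)^l$. So, for small $c_0$, condition (c) discards only $o(N)$ vertices on average. Let $\Gamma$ consist of the retained vertices and the fair edges between them. It does not depend on the signs of these edges, and Lemma~\ref{L1} gives
\begin{equation}\label{noise}
\frac1N\,\E\sum_{\gamma\subset\Gamma,\,|\gamma|=k}\omega(\gamma)J_\gamma\langle S_{v_0}S_{v_k}\rangle\le\E\|P\|\le Ck^8\kappa^{k/2}.
\end{equation}

Now suppose that $Q_N\to0$ along a subsequence. The Gibbs law on $\mathcal T_{v_0}$ is the law with the edges of this ball deleted, reweighted by the bounded factors (\ref{edge}). Up to an error $O(\mathrm{err}(\mathcal T_{v_0}))$, we may randomize the signs before reweighting. The sum over signs on a tree can then be done exactly, and it shows that $J_\gamma\langle S_{v_0}S_{v_k}\rangle$ is $t^k$ times the probability that $\gamma$ is occupied. Given the occupations on the boundary of the ball, those in its interior form the lattice gas with that boundary condition. By attractiveness, this dominates the free lattice gas on the interior.

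By Lemma~\ref{L2}, the errors contribute $o(1)$ to the left side of Eq.~(\ref{noise}). Let $N\to\infty$ along the subsequence, using local convergence, and then let $N_0\to\infty$ and $d\to\infty$. Every good path eventually satisfies (a) and (b) at all its vertices. By Fatou's lemma and Eq.~(\ref{signal}), we obtain $\kappa^k/C\le Ck^8\kappa^{k/2}$. This is false for large $k$.
\end{proof}

\subsection{Occupation of the hubs}

For the converse we take $\lambda=3+\eps$ with $0<\eps\le1/8$. Then $K/2\le w_0\le(1+\eps)w_0\le K$ and $K/2\eps\le\E W\le K/\eps$. Put
\begin{equation}
\alpha=\max(A,1),\qquad w_*=\frac{12\alpha e^\alpha}{b},\qquad B_0=\E[W;W>w_*],\qquad\delta=\eps\ln(1/\eps).
\end{equation}
We assume that
\begin{equation}\label{cond}
\alpha\ge L\ell,
\end{equation}
where $L\ge\max(12,K)$ is a large constant depending only on $K$. Then $w_*\ge w_0e^\alpha$ and $B_0=(w_0/w_*)^\eps\,\E W$. The next lemma says that vertices of weight above $w_*$ are nearly always occupied, and that they carry almost all of the branching.

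\begin{lemma}\label{L3}
Assume Eq.~(\ref{cond}) and $b\ge\eps/2K$. Let $\hat h_v$ be a fixed function of the subtree of $v$ such that $h_v\le\hat h_v\le g(3\hat H_v)$, where $\hat H_v=\sum_j\hat h_j$. Then, with an absolute constant $C$,
\begin{align}
\E[W\,a(3\hat H+3\ell);\,W\le w_*]&\le C\delta B_0,\label{h1}\\
\E[W(1-x);\,W>w_*]&\le\eps B_0,\label{h2}\\
\E[W^2(1-x)]&\le3\eps w_*B_0.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
The density of $W$ is $\eps B_0w_*^\eps w^{-2-\eps}\le Kw^{-2}$ on $w\ge w_0$. In particular, $\E[W^2;W\le w_*]\le2\eps w_*B_0$.

Put $\theta_0=be^{-\alpha}$. Every child contributes $h_j\ge ba(0)\ge\theta_0/2$, and $1-x\le e^{2\alpha-H}$. Thus, for $W\ge w_*$,
\[
\E[1-x\mid W]\le e^{2\alpha-W\theta_0/3}\le e^{-2W/w_*}.
\]
Integration against the density gives Eqs.~(\ref{h2}) and (\ref{h3}).

For Eq.~(\ref{h1}), let $\theta=\E\hat h\ge\theta_0/2$. Distinguishing whether or not $3\hat H+3\ell\le\alpha/2$, we find $a(3\hat H+3\ell)\le2e^{-\alpha/2}+12\hat H/\alpha$. Therefore
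\begin{equation}\label{Iw}
I(w):=\E[W\,a(3\hat H+3\ell);\,W\le w]\le2Ke^{-\alpha/2}\ln_+\frac{2w}K+\frac{12\theta}\alpha\,\E[W^2;W\le w].
\end{equation}
By Eq.~(\ref{elem}), $\hat h\le g(0)+3b\hat H\,a(3\hat H)$. We use this for $W\le w$, together with the Mecke formula, and use $\hat h\le\ell$ for $W>w$. This gives
\[
\theta\le g(0)+\ell K/w+3b\,\theta\,I(w).
\]

Choose $w=\alpha/(216K\theta)$, which is at most $\alpha e^\alpha/(Kb)$. Then $\ell K/w\le216K^2\theta/L$, and
\[
3bI(w)\le6Kb\,e^{-\alpha/2}\ln_+\frac{2\alpha e^\alpha}{K^2b}+\frac16 .
\]
Since $b\le\min(1,\alpha/L)$, either $\alpha\ge\sqrt L$ or $b\le1/\sqrt L$. The first term on the right therefore tends to zero uniformly as $L\to\infty$. For large $L$ we obtain $\theta\le g(0)+\theta/2$.

If $A\ge1$, then $g(0)\le-\ln(1-\theta_0)\le2\theta_0$. If $A<1$, then $g(0)\le\ell\le2b\le6\theta_0$. In both cases $\theta\le12\theta_0=144\alpha/w_*$.

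Now take $w=w_*$ in Eq.~(\ref{Iw}). The second term is $O(\eps B_0)$. For the first, we use $2w_*/K\le48e^{2\alpha}/\eps$ and $K\le2\eps B_0(2w_*/K)^\eps$, which bound it by
\[
4\eps B_0\,e^{-\alpha/2}(48e^{2\alpha}/\eps)^\eps\ln(48e^{2\alpha}/\eps)=O(\delta B_0).\qedhere
\]
\end{proof}

We apply the lemma with $\hat h=h$. By Eq.~(\ref{lip}) and $e^{h-\ell}\ge x$,
\[
\E[Wx^4]\,\phi_n(\ell)\le\phi_{n+1}(0)\le\phi_{n+1}(\ell)\le\E[Wa(H+\ell)^2]\,\phi_n(\ell).
\]
Under the assumptions of the lemma, and for small $\eps$, it follows that
\begin{equation}\label{BB0}
(1-4\eps)B_0\le B\le(1+C\delta)B_0,\qquad\phi_n(\ell)\le2\phi_n(0).
\end{equation}

\subsection{Stability of the paramagnetic solution}

\begin{proposition}\label{P2}
Let $\rho=1/2$, let $\eps$ be small, and assume Eq.~(\ref{cond}). If $\Lambda\le1$, then $N^{-1}\ln(Z/\E_JZ)\to0$ in probability, where $\E_J$ averages over the signs only. Moreover, for each $\eta>0$ there is $\zeta>0$ such that $\langle\mathbf 1\{|R|>\eta\}\rangle\le e^{-\zeta N}$ with probability tending to one.
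\end{proposition}

\begin{proof}
\emph{Step 1: a recursion that dominates all boundary conditions.} Put $\tau_i=S_iS_i'$ and
\[
Z_2(u')=\sum_{S,S'}e^{-\beta D\sum_i(n_i+n_i')}\prod_{(i,j)\in G}c^{\,n_in_j+n_i'n_j'}(1+u'\tau_i\tau_j).
\]
With $u=t^2$, Eq.~(\ref{edge}) gives $Z_2(0)=(\E_JZ)^2$ and $Z_2(u)=\E_JZ^2$. On the tree, consider the recursion
\begin{gather}
X_v=\sum_juM_j,\qquad X_v'=\sum_{j<j'}u^2M_jM_{j'},\qquad F_v=\sum_j\hat h_j+\min(X_v,X_v'),\nonumber\\
\hat h_v=g(F_v),\qquad M_v=a(F_v)^2\min(1,X_v),\label{rec}
\end{gather}
started from $(\hat h,M)=(\ell,1)$ at depth $d$.

Take the two-replica model with any $u'\in[0,u]$ and arbitrary fixed spins at depth $d$. Let $\nu_v$ be the law of $(S_v,S_v')$ in the subtree of $v$. Let $m_v$ be the mean of $\tau_v$ under $\nu_v$ reweighted by $c^{n_v+n_v'}$. Then
\[
\nu_v(S,S')\propto e^{-\beta D(n+n')}\prod_j\nu_j\big(c^{\,nn_j+n'n_j'}\big)\,(1+u'\tau m_j).
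\]
We claim that $|m_v|\le M_v$, and that raising $n$ or $n'$ from $0$ to $1$ multiplies $\nu_v(c^{\,nn_v+n'n_v'})$ by at most $e^{\hat h_v}$. Both claims hold at depth $d$. Suppose that they hold for the children of $v$.

The average of $\prod_j(1+u'\tau m_j)$ over $\tau=\pm1$ is a sum of products over even sets of children. It is at most $e^{X_v}$, and, by pairing the elements of each set, at most $e^{X_v'}$. So under $\nu_v$ the odds of $n_v=1$ given $n_v'$ are at most $ze^{F_v}$, and likewise with the replicas exchanged. This gives the second claim. It also shows that, after reweighting, $n_v=n_v'=1$ has probability at most $a(F_v)^2$. On that event the mean of $\tau_v$ is $\tanh\sum_j\mathrm{artanh}(u'm_j)$, whose modulus is at most $\min(1,X_v)$. This gives the first claim.

The recursion is monotone, so its output decreases as $d\to\infty$ to a solution of Eq.~(\ref{rec}), for which we keep the same symbols. This solution has $\hat h\ge h$ and $F\ge H$. Since $uM_j\le2b\,a(F_j)\le2\hat h_j$, it also has $F\le3\hat H$.

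\emph{Step 2: the limit has $M=0$.} Suppose that $\bar m=\E M>0$, and put $\xi=u\bar m$. Jensen's inequality gives $\bar m\le\E\min(1,\xi W)<\bar m\,u\,\E W$, so $u\,\E W>1$. Hence $b\ge\eps/2K$, and Lemma~\ref{L3} and Eq.~(\ref{BB0}) apply. Because $\Lambda\le1$, we have $bB_0\le uB_0\le2$.

If $\xi w_*>1$, the Mecke formula and Eq.~(\ref{h1}) give
\[
\bar m\le\E[a(3\hat H)X;W\le w_*]+\Prb(W>w_*)\le\xi B_0(C\delta+\eps)<\bar m,
\]
which is impossible. Thus $\xi w_*\le1$.

Each $uM_j$ lies in $[0,1]$, so $V=(X-1)_+$ is at most $X'$, by Bonferroni's inequality. Using also $1-a_v^2\le2(1-x_v)$, we obtain from Eq.~(\ref{rec})
\begin{equation}\label{split}
M_v\le u\,a_v^2\sum_jM_j-V_v+U_v,\qquad U_v=2[a(F_v)-a_v]+2(1-x_v)X_v' .
\end{equation}
Here $V$ is the loss due to the saturation of hubs, and $U$ bounds the feedback of the order on the occupations. We show that the loss dominates.

Let $I=\E[a(F)(1-x)(F-H)]$, which is finite. By Eq.~(\ref{elem}), $\E[a(F)-a(H)]\le I$ and $\E(\hat h-h)\le bI$. Also $F-H\le\sum_j(\hat h_j-h_j)+X'$. Inserting a child raises $\hat H$ by at most $\ell$ and lowers $1-x$. The Mecke formula and Lemma~\ref{L3} therefore give
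\[
I\le bI\,(C\delta+\eps)B_0+\E[(1-x)X'],\qquad
\E[(1-x)X']\le\tfrac12\xi^2\,\E[W^2(1-x)]\le\tfrac32\eps w_*\xi^2B_0 .
\]
For small $\eps$ we get $I\le2\E[(1-x)X']$, and hence $\E U\le9\eps\,\xi B_0\,(\xi w_*)$. On the other hand, Jensen's inequality gives
\[
\E V\ge\E(\xi W-1)_+=\frac{\xi B_0\,(\xi w_*)^\eps}{1+\eps}>0 .
\]
Since $\xi w_*\le1$, we conclude that $\E U\le\E V/4$ for small $\eps$.

Multiply Eq.~(\ref{split}) by $\psi_n(h_v)$, where $\psi_n=u^n\phi_n$, and take expectations. By Eqs.~(\ref{dual}) and (\ref{BB0}),
\[
\E[\psi_n(h)M]\le\E[\psi_{n+1}(h)M]-\tfrac12\psi_n(0)\,\E V .
\]
Equations (\ref{B}) and (\ref{BB0}) give $\Lambda^n/2\le\psi_n\le2\Lambda^n$. Summing over $n$, we find
\[
\bar m+\tfrac14\,\E V\sum_{i<n}\Lambda^i\le2\Lambda^n\bar m\qquad\text{for all }n.
\]
If $\Lambda<1$ the right side tends to zero, and if $\Lambda=1$ the left side diverges. Hence $M=0$ almost surely.

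\emph{Step 3: the finite network.} We have
\[
\frac{d\ln Z_2}{du'}=\sum_{(i,j)\in G}\frac{\langle\tau_i\tau_j\rangle'}{1+u'\langle\tau_i\tau_j\rangle'},
\]
where the prime means that the factor $1+u'\tau_i\tau_j$ is omitted from the two-replica measure. When the neighborhood of the edge is a tree, condition on the spins at $i$ and at depth $d$ below $j$. Step 1 then bounds $|\langle\tau_i\tau_j\rangle'|$ by the depth-$d$ value of $M_j$. By local convergence and Step 2, the derivative is $o(N)$ in probability, uniformly in $u'\in[0,u]$. Thus $\E_JZ^2\le e^{o(N)}(\E_JZ)^2$.

We now combine the second moment with concentration, as in Ref.~\cite{Frieze90}. By the Paley-Zygmund inequality, $Z\ge\E_JZ/2$ with probability at least $e^{-o(N)}$. Reversing one sign changes $\ln Z$ by at most $2\beta$, so deviations of $\ln Z$ of order $N$ are exponentially unlikely. Together with Markov's inequality, these facts give $\ln Z=\ln\E_JZ+o(N)$ in probability.

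For the overlap, choose $\bar w$ so that $\bar R=\sum_{w_i\le\bar w}p_i\tau_i$ differs from $R$ by at most $\eta/2$. Reweight the measure of $Z_2(u)$ by $e^{yN\bar R}$, which adds a field of size at most $|y|\bar w/K$ at each vertex. If the ball of radius $d$ around $i$ is a tree, Step 1 bounds the modulus of the mean of $\tau_i$ by $\min(1,X_i)$, plus a term of order $|y|$ times the size of the ball.

Take $d$ large and then $y_0>0$ small. With probability tending to one, the mean of $\bar R$ is at most $\eta/4$ in modulus for all $|y|\le y_0$. Integrating in $y$ and applying the Chernoff bound, we find that the configurations with $|R|>\eta$ contribute at most $2e^{-y_0\eta N/4}\,\E_JZ^2$ to $\E_JZ^2$. Markov's inequality and $Z^2\ge e^{-o(N)}\E_JZ^2$ complete the proof.
\end{proof}

The same estimates give a sufficient condition for paramagnetism at any $\rho$.

\begin{proposition}\label{P3}
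For small $\eps$ and any $\rho$, the system is paramagnetic if $t\,\E W\le1$. It is also paramagnetic if Eq.~(\ref{cond}) holds, $T\le1/2$, and $\eps\alpha>\ln(2K/\eps)$.
\end{proposition}

\begin{proof}
By Eq.~(\ref{ginibre}) we may take $\rho=1$. Step 1 above applies to a single replica, with $\tau$ replaced by $S$, with $u=t$, and with $M_v=a(F_v)\min(1,X_v)$. If $t\,\E W\le1$, the first inequality of Step 2 gives $M=0$.

In the second case, $t/b=\coth(\beta/2)<2$. So again $F\le3\hat H$, and Lemma~\ref{L3} applies. It gives $\E M\le(1+C\delta)B_0\,\E M$. Since $B_0\le(K/\eps)e^{-\eps\alpha}<1/2$, we have $M=0$.

Finally, if the ball of radius $d$ around $i$ is a tree and $j$ lies outside it, then $|\langle S_iS_j\rangle|\le\min(1,X_i)$. Local convergence and $\max_jp_j\to0$ give $Q_N\to0$.
\end{proof}

\section{Results}\label{sec:results}

We begin with the dependence on the degree exponent and with small crystal fields.

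\begin{theorem}\label{T1}
(a) For $2<\lambda\le3$, the system is ordered for all $K>0$, $T>0$, $D\in\mathbb R$ and $\rho\in[1/2,1]$.

(b) For $\lambda>3$, $\rho=1/2$ and $D\le1$, it is a SG whenever $\tanh^2\beta\;\E W>4$. In particular, for $K>4$ the SG phase contains all sufficiently low temperatures.
\end{theorem}

\begin{proof}
In (a), $\E W=\infty$, so $\Lambda=\infty$ by Eq.~(\ref{B}). Proposition~\ref{P1} covers $\rho<1$, and Eq.~(\ref{ginibre}) covers $\rho=1$. In (b), $A\le0$ gives $a(0)\ge1/2$. Hence $B\ge\E W/4>K/4$, and Proposition~\ref{P1} applies.
\end{proof}

Thus the state $S=0$ does not remove the divergence of $T_g$, and there is no inverse transition to the PM phase for $2<\lambda\le3$. The finite values in Ref.~\cite{Kim14} are finite-size values; the fit given there for $\lambda=2.5$ and $D=0$ itself grows as $N^{0.174}$.

For $\lambda=6$, $K=5$ and $D\le1$, part (b) gives a SG at every $T\le0.75$, whereas Ref.~\cite{Kim14} finds a PM phase at low $T$ for any $D>0$. In the truncated free energy used there, the interaction enters only through $\tanh\beta$, which stays bounded while $\beta D$ diverges. The full model retains the factor $\cosh\beta$ of Eq.~(\ref{edge}), which competes with the crystal field at all temperatures.

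Next we give the exact $T$-$D$ phase boundary.

\begin{theorem}\label{T2}
For every $K>0$ there are $\eps_0>0$ and $D_0>1$ such that the following holds for $3<\lambda\le3+\eps_0$, $\rho=1/2$, $T>0$ and $D\notin(1,D_0)$. The system is paramagnetic if $\Lambda(T,D)\le1$, and it is a SG if $\Lambda(T,D)>1$. The transition is continuous: at every point $(T,D)$ of the phase boundary,
\begin{equation}\label{cont}
\lim_{(T',D')\to(T,D)}\ \limsup_{N\to\infty}Q_N(T',D')=0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $D_0=2L+1$. Equation (\ref{cond}) holds whenever $\ell\le1/L$. Suppose that $\ell>1/L$. If $D\ge D_0$, then $\beta\ge\ell$ gives $A\ge2L\beta-\ln2\ge L\ell$, so Eq.~(\ref{cond}) holds again. If $D\le1$, then $\Lambda\ge(1-e^{-1/L})K/8\eps>1$ for small $\eps$. Hence Eq.~(\ref{cond}) holds wherever $\Lambda\le1$, and Propositions~\ref{P1} and \ref{P2} give the dichotomy.

The set $\{\Lambda>1\}$ is open, so the boundary points are paramagnetic. Changing $\beta$ and $\beta D$ by at most $y$ changes two-replica probabilities by a factor of at most $e^{O(yN)}$. The exponential bound of Proposition~\ref{P2} therefore persists in a neighborhood of such a point, for each $\eta$. This proves Eq.~(\ref{cont}).
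\end{proof}

The shape of the boundary is described by the elementary function
\begin{equation}
\Phi(T,D)=\ln\frac{K\tanh^2(1/T)}{2\eps}-\frac{\eps\,(D-1)_+}{T},\qquad\eps=\lambda-3 .
\end{equation}

\begin{theorem}\label{T3}
In the setting of Theorem~\ref{T2}, there is a constant $C=C(K)$ such that the system is a SG if $\Phi>C\delta$ and is paramagnetic if $\Phi<-C\delta$, where $\delta=\eps\ln(1/\eps)$. Consequently, as $\eps\to0$:

(a) The SG phase reaches up to the crystal field
\begin{equation}
D_{\max}=\frac{\sqrt{2K}}{e}\,\eps^{-3/2}\,[1+O(\delta)].
\end{equation}
For every $D$ between $D_0$ and $[1-O(\delta)]D_{\max}$, the system is paramagnetic at high $T$, a SG at intermediate $T$, and paramagnetic again at low $T$.

(b) For fixed $D\ge D_0$, the system is a SG between the temperatures
\begin{equation}\label{TpTg}
T_p=\frac{\eps\,(D-1)}{\ln(K/2\eps)},\qquad T_g=\Big(\frac K{2\eps}\Big)^{1/2},
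\end{equation}
and is paramagnetic outside them, apart from windows of relative width $O(\eps)$ around $T_p$ and $O(\delta)$ around $T_g$.
\end{theorem}

\begin{proof}
If $D\le1$ and $\ell>1/L$, then $\Phi>0$ and the system is a SG. If $t^2\E W\le1$, then $\Phi\le0$ and $\Lambda\le1$. In the remaining cases, Eq.~(\ref{cond}) holds and $\eps/2K\le b\le1$, so Eq.~(\ref{BB0}) applies. Using $\alpha=\beta(D-1)_++O(1)$, we find
\begin{equation}\label{lnL}
\ln\Lambda=\ln(t^2\E W)-\eps\ln(w_*/w_0)+O(\delta)=\Phi-\eps\ln\alpha+O(\delta).
\end{equation}
The term $\eps\ln\alpha$ is nonnegative. It is $O(\delta)$ when $\Phi>0$, because then $\eps\beta(D-1)_+\le\ln(K/2\eps)$. This proves the first statement.

For $D>1$, the function $\Phi$ is concave in $\beta$ and tends to $-\infty$ as $\beta\to0$ or $\beta\to\infty$. The level set $\Phi=\pm C\delta$ is the curve
\[
D=1+\frac T\eps\Big[\ln\frac{K\tanh^2(1/T)}{2\eps}\mp C\delta\Big].
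\]
Its maximum lies at $T\simeq T_g/e$ and gives (a). Solving for $T$ at fixed $D$, with $\tanh\beta=1-O(e^{-2\beta})$ on the lower branch and $\tanh\beta=\beta+O(\beta^3)$ on the upper branch, gives (b).
\end{proof}

The mechanism can be read from $w_*$. At low temperature, a hub is occupied because of the thermal fluctuations of its many neighbors, each of which is active only rarely. Its weight must exceed roughly $e^{\beta(D-1)}$ for this to happen. The occupied hubs have branching number about $(K/2\eps)e^{-\eps\beta(D-1)}$, and on cooling this falls below one at $T_p$. By Theorem~\ref{T2}, the inverse transition in this regime is continuous, in contrast to the first-order transition of Ref.~\cite{Kim14}.

Finally, we let the fraction of ferromagnetic bonds vary.

\begin{theorem}\label{T4}
Fix $K>0$, $D\ge D_0$ and $\rho\in[1/2,1]$, and let $\eps\to0$. There is a constant $c_1>0$ such that the system is paramagnetic for $T>K/\eps$, ordered for $[1+o(1)]T_p<T<c_1\eps^{-1/2}$, and paramagnetic for $T<[1-o(1)]T_p$. Here $T_p$ is given by Eq.~(\ref{TpTg}).
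\end{theorem}

\begin{proof}
The two PM ranges follow from Proposition~\ref{P3}. For $\rho<1$, Proposition~\ref{P1} and Eq.~(\ref{lnL}) give order when $\Phi>C\delta-\ln(2-2\rho)$, and this holds throughout the middle range. The case $\rho=1$ follows from $\rho=1/2$ by Eq.~(\ref{ginibre}).
\end{proof}

For $\rho=1$, this is the inverse melting sequence PM $\to$ FM $\to$ PM. It proves, for $\lambda$ near $3$, a reentrance of the kind found by the cavity method in Ref.~\cite{DeMartino12}.

\section{Conclusions}

We have derived the thermodynamic-limit phase boundary of the GS model on static SF networks near $\lambda=3$. For $2<\lambda\le3$, neither temperature nor crystal field destroys the order. Just above $\lambda=3$, and for $D\notin(1,D_0)$, the fully frustrated model is paramagnetic exactly when $\Lambda\le1$. It shows continuous inverse freezing for crystal fields from $D_0$ up to order $(\lambda-3)^{-3/2}$. The transition is continuous because the saturation of the hubs, which enters with the small power $\lambda-3$, outweighs the feedback of the order on the occupations.

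Several questions remain open. We have not optimized $\eps_0$ and $D_0$. For larger $\lambda$, or for $1<D<D_0$, the condition $\Lambda>1$ still implies order, but a first-order transition may come earlier, as found numerically on homogeneous networks \cite{Erichsen11}. We have confined the solutions of $\Lambda=1$ at fixed $D\ge D_0$ to two narrow windows, but have not shown that each window contains only one. For $1/2<\rho<1$, we have not separated the ordered region into FM, SG and mixed phases. The structure of replica symmetry breaking inside the glass is also undetermined.

\begin{thebibliography}{99}
\bibitem{DGM08} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Rev. Mod. Phys. \textbf{80}, 1275 (2008).
\bibitem{DGM02} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. E \textbf{66}, 016104 (2002).
\bibitem{Leone02} M. Leone, A. V\'azquez, A. Vespignani, and R. Zecchina, Eur. Phys. J. B \textbf{28}, 191 (2002).
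\bibitem{Kim05} D.-H. Kim, G. J. Rodgers, B. Kahng, and D. Kim, Phys. Rev. E \textbf{71}, 056115 (2005).
\bibitem{GS} S. K. Ghatak and D. Sherrington, J. Phys. C \textbf{10}, 3149 (1977).
\bibitem{Schupper04} N. Schupper and N. M. Shnerb, Phys. Rev. Lett. \textbf{93}, 037202 (2004).
\bibitem{Crisanti05} A. Crisanti and L. Leuzzi, Phys. Rev. Lett. \textbf{95}, 087201 (2005).
\bibitem{Kim14} D.-H. Kim, \textit{Inverse transitions in a spin-glass model on a scale-free network}, arXiv:1403.0979.
\bibitem{Erichsen11} R. Erichsen Jr. and W. K. Theumann, \textit{Phase transitions in the three-state Ising spin-glass model with finite connectivity}, arXiv:1106.3347.
\bibitem{DeMartino12} D. De Martino, S. Bradde, L. Dall'Asta, and M. Marsili, EPL \textbf{98}, 40004 (2012).
\bibitem{Panchenko05} D. Panchenko, Rev. Math. Phys. \textbf{17}, 793 (2005).
\bibitem{Auffinger21} A. Auffinger and C. X. Chen, J. Stat. Phys. \textbf{184}, 22 (2021).
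\bibitem{Albanese25} L. Albanese, A. Barra, and E. N. M. Cirillo, \textit{Guerra interpolation for inverse freezing}, arXiv:2505.06202.
\bibitem{Guerra04} F. Guerra and F. L. Toninelli, J. Stat. Phys. \textbf{115}, 531 (2004).
\bibitem{KS} H. Kesten and B. P. Stigum, Ann. Math. Stat. \textbf{37}, 1463 (1966).
\bibitem{Goh01} K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. \textbf{87}, 278701 (2001).
\bibitem{BJR07} B. Bollob\'as, S. Janson, and O. Riordan, Random Struct. Algorithms \textbf{31}, 3 (2007).
\bibitem{Hofstad24} R. van der Hofstad, \textit{Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chap. 3.
\bibitem{LastPenrose} G. Last and M. Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chap. 4.
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{BMR21} J. Banks, S. Mohanty, and P. Raghavendra, \textit{Local statistics, semidefinite programming, and community detection}, arXiv:1911.01960.
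\bibitem{LMR21} S. Liu, S. Mohanty, and P. Raghavendra, \textit{On statistical inference when fixed points of belief propagation are unstable}, arXiv:2101.10882.
\bibitem{Bordenave20} C. Bordenave, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53}, 1393 (2020).
\bibitem{MOP20} S. Mohanty, R. O'Donnell, and P. Paredes, \textit{Explicit near-Ramanujan graphs of every degree}, arXiv:1909.06988.
\bibitem{Frieze90} A. M. Frieze, Discrete Math. \textbf{81}, 171 (1990).
\end{thebibliography}

\end{document}
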